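\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Curl}{\operatorname{Curl}}

\begin{document}
\title[Fourth Order Problems with Gradient Constraints]{Optimal Regularity for Fourth Order Variational Inequalities with Convex Gradient Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of plate energies in two dimensions under the constraint $Du\in K$. We prove that they are $C^{2}$ in the interior for every convex set $K$; corners and flat sides are allowed. When the operator is biharmonic and $\partial K$ is $C^{3}$, as for the constraint $|Du|\le1$, we prove that they are $C^{2,1/2}$, and we show that this exponent is optimal. As a consequence, the stress is continuous in the strain gradient plasticity model of Garroni, Leoni and Ponsiglione.

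\medskip
\noindent\textsc{Mathematics Subject Classification.} 35J86, 35B65, 35R35, 31A30.
\end{abstract}
\maketitle

\section{Introduction}

Variational inequalities with a pointwise bound on the gradient go back to elastic-plastic torsion, where a Dirichlet energy is minimized subject to $|Du|\le1$. Brezis and Stampacchia \cite{BS1} showed that the solution is in $W^{2,p}$, and Caffarelli and Rivi\`ere \cite{CR} reached the optimal class $C^{1,1}$. Safdari \cite{Sa} later obtained $C^{1,1}$ regularity for convex constraints that are neither smooth nor strictly convex. This theory rests on the maximum principle, which in particular turns the constraint into a pair of obstacles \cite{BSi}. See \cite{RS} for a survey.

For fourth order operators there is no such reduction, and most of what is known concerns obstacles. Frehse \cite{F1,F2} proved $W^{3,2}$ and $C^{1,1}$ regularity for the biharmonic obstacle problem, and Caffarelli and Friedman \cite{CF} proved that its solutions are $C^{2}$ in the plane. With two obstacles $C^{2}$ regularity can fail \cite{CFT}. Constraints on derivatives, such as bounds on $\Delta u$, were considered by Brezis and Stampacchia \cite{BS2}. In one dimension a bound on $u'$ is a second order obstacle problem for $u'$, so the solution is $C^{2,1}$. In two dimensions, as far as we know, both the continuity of $D^{2}u$ and the optimal regularity have remained open, even for the constraint $|Du|\le1$.

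The same question arises in plasticity. Garroni, Leoni and Ponsiglione \cite{GLP} derived a strain gradient energy as the limit of systems of edge dislocations. Its dual is a fourth order problem for the Airy stress function with a gradient constraint, which for a crystal is a polygon. There $D^{2}u$ gives the stress, and the Lagrange multiplier gives the density of dislocations. This density can concentrate on walls; compare the explicit minimizer found by Mora, Rondi and Scardia \cite{MRS} in a related model.

We now describe the problem precisely. Let $U\subset\R^{2}$ be a bounded open set, and let $K\subsetneq\R^{2}$ be a closed convex set with nonempty interior. Let $a_{ijkl}=a_{klij}$ be real constants with $a_{ijkl}\xi_{i}\xi_{j}\xi_{k}\xi_{l}>0$ for $\xi\ne0$, and set $L:=a_{ijkl}D^{4}_{ijkl}$. Given $f\in L^{2}(U)$ and $\varphi\in W^{2,2}(U)$, we minimize
\begin{equation}\label{J}
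\int_{U}\tfrac12a_{ijkl}D^{2}_{ij}vD^{2}_{kl}v-fv\,dx\quad\text{over}\quad\{v\in\varphi+W^{2,2}_{0}(U):Dv\in K\text{ a.e.}\}.
\end{equation}
We always assume that for some $\delta_{0}>0$
\begin{equation}\label{slater}
\dist(D\varphi,\R^{2}\setminus K)\ge\delta_{0}\quad\text{a.e.}
\end{equation}
This holds for example when $\varphi=0$ and $0\in\operatorname{int}K$. There is a unique minimizer, which we call $u$. Our main results are as follows.

\begin{thm}\label{T1}
For every $K$ and $L$ as above we have $u\in C^{2}(U)\cap W^{3,2}_{\rm loc}(U)$.
\end{thm}

\begin{thm}\label{T2}
Suppose $L=\Delta^{2}$ and $f\in L^{\infty}(U)$. Let $x_{0}\in U$, and suppose that either $Du(x_{0})\in\operatorname{int}K$, or $\partial K$ is $C^{3}$ near $Du(x_{0})$. Then $u$ is $C^{2,1/2}$ near $x_{0}$. In particular, if $\partial K$ is $C^{3}$ then $u\in C^{2,1/2}_{\rm loc}(U)$.
\end{thm}

\begin{thm}\label{T3}
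Suppose $L=\Delta^{2}$, $\varphi=0$, and $0\in\operatorname{int}K$. Then there is $f\in L^{\infty}(U)$ for which $u\notin C^{2,\alpha}_{\rm loc}(U)$ for every $\alpha>\frac12$.
\end{thm}

\begin{rem*}
Theorem \ref{T2} does not require strict convexity. For a polygon it applies wherever $Du$ is not a vertex. Where $Du$ is a vertex, and for general $L$, we prove only the continuity of $D^{2}u$.
\end{rem*}

\begin{rem*}
Condition \eqref{slater} cannot be weakened to $D\varphi\in K$. If $K=[-1,1]^{2}$ and $\varphi=x_{1}+a(x_{2})$ with $|a'|\le1$, then $\varphi$ is the only admissible function, and it need not be better than $W^{2,2}$.
\end{rem*}

For the application, let $\mathbb{C}$ be a constant elasticity tensor, which vanishes on skew matrices and is positive definite on symmetric ones. Let $\psi:\R^{2}\to\R$ be convex, positively $1$-homogeneous, and positive away from $0$. The energy below is that of \cite{GLP}, loaded by a prescribed strain $\beta_{0}$.

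\begin{cor}\label{C1}
Suppose $U$ is a simply connected Lipschitz domain and $\beta_{0}\in W^{2,\infty}(U;\R^{2\times2})$. Let $\beta\in L^{2}(U;\R^{2\times2})$ minimize
\[
\int_{U}\tfrac12\mathbb{C}(\beta-\beta_{0}):(\beta-\beta_{0})\,dx+\int_{U}\psi(\Curl\beta).
\]
Then the stress $T=\mathbb{C}(\beta-\beta_{0})$ is continuous in $U$, and $\beta\in BV_{\rm loc}(U)$. If $\mathbb{C}$ is isotropic and the subdifferential $\partial\psi(0)$ has $C^{3}$ boundary, then $T\in C^{1/2}_{\rm loc}(U)$.
\end{cor}

The proofs start from a simple fact. At a point where $Du\in\partial K$, every second difference of $Du$ points into $K$. From this we deduce that $\Delta u$ obeys a maximum principle, whatever the shape of $K$, and this leads to Theorem \ref{T1}. For Theorem \ref{T2} we treat $q=\dist(Du,\partial K)$ as the solution of an obstacle problem, and show that $q\in C^{1,1/2}$. This controls two of the three second derivatives of $u$. The third can only misbehave where the multiplier is large. But a large multiplier forces the contact set to follow a line, and near such a line $q$ grows only quadratically.

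Section \ref{S2} contains the assumption that we actually use, and a weighted inequality for nonnegative functions. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section \ref{S3}, and Theorem \ref{T2} in Section \ref{S4}. The example for Theorem \ref{T3} is constructed in Appendix \ref{SA}.

\section{Assumptions and Preliminaries}\label{S2}

We write $B_{r}=B_{r}(0)$ and $e^{\perp}=(-e_{2},e_{1})$ for a vector $e=(e_1,e_2)$; elsewhere $e_1,e_2$ denote the coordinate vectors. We identify $x$ with $z=x_{1}+ix_{2}$. We fix $\chi\in C_{c}^{\infty}(B_{2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1}$. The convolution of $g$ with the standard mollifier supported in $\overline{B}_{r}$ is denoted by $g^{r}$.

Theorems \ref{T1} and \ref{T2} will be proved for every function that satisfies the following.

\begin{assumption}\label{A}
We have $u\in W^{2,2}(U)$ and $Du\in K$ a.e. In addition there is $\Lambda>0$ such that for all $\phi\in W_{0}^{2,2}(U)$
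\begin{equation}\label{star}
\langle Lu-f,\phi\rangle\ge-\Lambda\|\dist(Du+D\phi,K)\|_{L^{\infty}(U)}.
\end{equation}
\end{assumption}

\begin{lem}
The minimizer of \eqref{J} satisfies Assumption \ref{A}.
\end{lem}

\begin{proof}
Let $\e<\infty$ be the norm in \eqref{star}, and let $t=\e/(\e+\delta_{0})$. By \eqref{slater} the function $(1-t)(u+\phi)+t\varphi$ is admissible. The variational inequality for $u$ then gives $\langle Lu-f,\phi\rangle\ge-\frac{\e}{\delta_{0}}\langle Lu-f,\varphi-u\rangle$.
\end{proof}

\subsection{Nonnegative functions}

\begin{lem}\label{poin}
If $v\in W^{2,2}(B_{r})$, $v\ge0$ and $v(0)=0$, then
\[
r^{-2}\|v\|_{L^{2}(B_{r})}+r^{-1}\|Dv\|_{L^{2}(B_{r})}\le C\|D^{2}v\|_{L^{2}(B_{r})}.
\]
\end{lem}

\begin{proof}
Let $r=1$ and $M=\|D^{2}v\|_{L^{2}}$. There is an affine function $l$ with $\|v-l\|_{W^{2,2}}+\|v-l\|_{L^{\infty}}\le CM$. Then $|l(0)|\le CM$, and $l\ge-CM$ on $B_{1}$. Hence $|Dl|\le CM$.
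\end{proof}

Put $c_{k}:=(k^{2}-\frac14)(k^{2}-\frac94)$.

\begin{lem}\label{circle}
If $g=\sum_{k\in\mathbb{Z}}g_{k}e^{ik\theta}$ is smooth and nonnegative, then $\sum c_{k}|g_{k}|^{2}\ge0$.
\end{lem}

\begin{proof}
The sum is the mean value of $g''^{2}-\frac52g'^{2}+\frac9{16}g^{2}$. It does not increase when we subtract $\min g$ from $g$. So after a rotation we can assume $g(0)=g'(0)=0$. Extend $g|_{[0,2\pi]}$ by the rule $g(\theta+2\pi)=-g(\theta)$. The extension is in $W^{2,2}_{\rm loc}$, its frequencies lie in $\mathbb{Z}+\frac12$, and $c_{k}\ge0$ for all such $k$.
\end{proof}

\subsection{A weighted inequality}

Integration by parts and Young's inequality give the familiar bound
\begin{equation}\label{cacc0}
\int\Delta v\,\Delta(\chi^{4}v)\ge c\int_{B_{1}}|D^{2}v|^{2}-C\int_{B_{2}}v^{2}.
\end{equation}
For nonnegative $v$ vanishing at the origin, the last term can be removed by a change of weight. Weighted positivity of $\Delta^{2}$ is a method of Maz'ya, and we follow \cite{MM} in choosing the weight through an ordinary differential operator in $\log|x|$. The sign of $v$ is what permits the decay $|x|^{-1}$ here.

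\begin{prop}\label{weight}
There is a positive $\eta\in C^{2}(\R^{2})$, with $|D^{j}\eta|\le C(1+|x|)^{-1-j}$ for $j\le2$, such that
\[
\int\Delta v\,\Delta(\eta v)\ge c\int_{B_{1}}|D^{2}v|^{2}
\]
for every compactly supported $v\in W^{2,2}(\R^{2})$ with $v\ge0$ and $v(0)=0$.
\end{prop}

\begin{proof}
Let $\eta_{0}=2-|x|^{1/2}$ for $|x|\le1$, and $\eta_{0}=2|x|^{-1}-|x|^{-3/2}$ for $|x|\ge1$. This function is $C^{2}$ away from $0$. Put $s=\log|x|$ and $a(s)=e^{s}\eta_{0}$. Then $a,a'>0$, and
\[
b:=a'-a''=\tfrac34e^{s/2-|s|},\qquad\tfrac34b+\tfrac12b'-\tfrac12b''\ge\tfrac38b,
\]
the inequality being in the sense of distributions.

First let $0\le v\in C_{c}^{\infty}(\R^{2}\setminus\{0\})$, and write $v=e^{3s/2}\sum g_{k}(s)e^{ik\theta}$. Then $\frac1{2\pi}\int\Delta v\,\Delta(\eta_{0}v)$ equals
\begin{align*}
&\sum_{k}\operatorname{Re}\int a\bar{g}_{k}\big(g_{k}''''+2g_{k}'''-(2k^{2}+\tfrac12)g_{k}''-(2k^{2}+\tfrac32)g_{k}'+c_{k}g_{k}\big)\,ds\\
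&\quad=\sum_{k}\int a|g_{k}''|^{2}+\big((2k^{2}+\tfrac12)a+a'+2b\big)|g_{k}'|^{2}\,ds\\
&\qquad+\sum_{k}\int\big(k^{2}b+\tfrac34b+\tfrac12b'-\tfrac12b''+c_{k}a\big)|g_{k}|^{2}\,ds.
\end{align*}
By Lemma \ref{circle} this is at least $\frac38\sum\int b|g_{k}|^{2}ds$. Therefore
\begin{equation}\label{w0}
\int\Delta v\,\Delta(\eta_{0}v)\ge c\int_{B_{2}}v^{2}.
\end{equation}
If $v\in W^{2,2}$ and $v(0)=0$, then $|v|\le C|x|^{3/4}\|v\|_{W^{2,2}}$ and $\|Dv\|_{L^{6}}\le C\|v\|_{W^{2,2}}$. So multiplication by $\eta_{0}$, or by $|x|^{1/2}\chi$, is bounded in $W^{2,2}$ on such functions. If also $v\ge0$, Lemma \ref{poin} shows that $(1-\chi(x/t))v\to v$ in $W^{2,2}$ as $t\to0$. After mollification we obtain \eqref{w0} for all $v$ in the statement.

By \eqref{cacc0} and \eqref{w0}, the weight $\eta_{0}+\kappa\chi^{4}$ satisfies the required inequality when $\kappa>0$ is small. To make it smooth at $0$ we add $|x|^{1/2}\chi(x/t)$. By scaling and Lemma \ref{poin}, this changes the left side by at most $Ct^{1/2}\int_{B_{2t}}|D^{2}v|^{2}$, which is absorbed for small $t$.
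\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The symbol of $L$ is a positive binary quartic, so it is a product of two positive definite quadratic forms. Assumption \ref{A} is preserved by linear changes of variables. Hence we can assume
\[
L=\Delta_{A}\Delta,\qquad\Delta_{A}:=\dv(AD\,\cdot\,),
\]
where $A$ is a constant positive definite matrix. We set $V:=Du$ and $\omega:=\Delta u$. All estimates are local in $U$.

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
There are four parts. In Part I we show that $V$ is continuous and construct the multiplier. In Part II we use the multiplier to reach $W^{3,2}$. Both parts use Frehse's difference quotients \cite{F1}, but here the cutoff violates the constraint, and the violation has to be estimated. In Part III we prove that $\omega$ is continuous. In Part IV we pass from $\Delta u$ to $D^{2}u$, in the same order as \cite{CF}.

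\medskip
PART I:
\medskip

Let $\xi\in C_{c}^{\infty}(U)$ with $0\le\xi\le1$, and for small $h\in\R^{2}$ let $\delta_{h}g=g(\cdot+h)-g$. Put
\[
G_{h}=\xi\delta_{h}u,\qquad\phi=-\tfrac12\delta_{-h}(\xi^{2}\delta_{h}u),\qquad R_{h}=-\delta_{-h}(G_{h}D\xi).
\]
Then $(V+D\phi-R_{h})(x)$ is a convex combination of $V(x)$ and $V(x\pm h)$. So
\begin{equation}\label{inK}
V+D\phi-R_{h}\in K.
\end{equation}
We have $\langle Lu,\phi\rangle=-\frac12\int\Delta(\delta_{h}u)\,\Delta_{A}(\xi^{2}\delta_{h}u)$. Also $\|\phi\|_{L^{2}}\le C|h|^{2}$, and $\delta_{h}u$ has local $W^{1,2}$ norm at most $C|h|$. Thus G\aa rding's inequality gives
\begin{equation}\label{G}
c\|G_{h}\|_{W^{2,2}}^{2}\le C|h|^{2}-\langle Lu-f,\phi\rangle.
\end{equation}
By \eqref{star}, \eqref{inK} and the embedding $W^{2,2}\subset C^{7/8}$,
\[
-\langle Lu-f,\phi\rangle\le\Lambda\|R_{h}\|_{L^{\infty}}\le C|h|^{7/8}\|G_{h}\|_{W^{2,2}}.
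\]
So $\|G_{h}\|_{W^{2,2}}\le C|h|^{7/8}$. Hence $D^{2}u\in W^{3/4,2}_{\rm loc}$, and $V$ is continuous. The \emph{contact set}
\[
P:=\{x\in U:V(x)\in\partial K\}
\]
is therefore closed in $U$.

The functional $F\mapsto\Lambda\sup_{U}\dist(V+F,K)$ is convex on $C_{0}(U;\R^{2})$, and is at most $\Lambda\|F\|_{L^\infty}$. By \eqref{star} it dominates the linear functional $D\phi\mapsto-\langle Lu-f,\phi\rangle$, defined for $\phi\in C_{c}^{\infty}(U)$. The Hahn-Banach theorem extends the latter to a finite vector measure $\mu=\nu|\mu|$ with the same domination. Thus
\begin{equation}\label{EL}
Lu-f=\dv\mu.
\end{equation}
Taking $F=\xi(k-V)$ with $k\in K$ we get $\int\xi(k-V)\cdot d\mu\le0$. Hence for $|\mu|$-a.e.\ $x$
\begin{equation}\label{normal}
\nu(x)\cdot(k-V(x))\le0\quad\text{for all }k\in K.
\end{equation}
In particular $\mu$ is supported on $P$.

\medskip
PART II:
\medskip

We claim that if $\omega\in W^{s,2}_{\rm loc}$ with $\frac12<s\le1$, then locally
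\begin{equation}\label{mu}
|\mu|(B_{r}(y))\le Cr^{s-1/2}.
\end{equation}
Let $B_{t}(k_{0})\subset K$. By \eqref{normal} we have $\nu\cdot(V-k_{0})\ge t$. Since $V$ is continuous, each point of $P$ has a neighborhood in which $\nu\cdot e\ge c>0$ for a fixed unit vector $e$. Let $\xi$ be a cutoff supported there, equal to $1$ on $B_{r}(y)$, and independent of $y,r$. Let $\Psi$ be smooth and nondecreasing, with $\Psi'$ compactly supported and $\Psi'\ge1$ on $[-1,1]$. Test \eqref{EL} with $\tilde\phi=\xi\,\Psi((x-y)\cdot e/r)$. We get
\[
\tfrac{c}{r}|\mu|(B_{r}(y))\le C+\Big|\int\omega\,\Delta_{A}\tilde\phi\Big|\le C+C\|\tilde\phi\|_{W^{2-s,2}}\le Cr^{s-3/2},
\]
by interpolation between $\|\tilde\phi\|_{W^{1,2}}\le Cr^{-1/2}$ and $\|\tilde\phi\|_{W^{2,2}}\le Cr^{-3/2}$. This proves \eqref{mu}.

With $s=\frac34$ it follows that $|\mu|$ has locally finite logarithmic energy, so $|\mu|\in W^{-1,2}_{\rm loc}$. Now let $\phi$ be the function in \eqref{G}. By \eqref{EL}, \eqref{normal} and \eqref{inK},
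\[
-\langle Lu-f,\phi\rangle=\int D\phi\cdot d\mu\le\int|R_{h}|\,d|\mu|\le C\|R_{h}\|_{W^{1,2}}\le C|h|\,\|G_{h}\|_{W^{2,2}}.
\]
Hence $\|G_{h}\|_{W^{2,2}}\le C|h|$, and $u\in W^{3,2}_{\rm loc}$. So \eqref{mu} holds with $s=1$, and \eqref{EL} becomes
\begin{equation}\label{E}
\int AD\omega\cdot D\phi+f\phi\,dx=\int D\phi\cdot d\mu\qquad\text{for all }\phi\in C_{c}^{1}(U).
\end{equation}

\medskip
PART III:
\medskip

For $h>0$ let
\[
\omega_{h}(x):=\frac{8}{h^{2}}\Big(\frac1{|B_{h}|}\int_{B_{h}(x)}u-u(x)\Big).
\]
Then $\omega_{h}$ is $C^{1}$. It is the convolution of $\omega$ with an approximate identity, so $\omega_{h}\to\omega$ in $W^{1,2}_{\rm loc}$. Since averages of $V$ lie in $K$, \eqref{normal} gives
\begin{equation}\label{mono}
\nu\cdot D\omega_{h}\le0\qquad|\mu|\text{-a.e.}
\end{equation}
Fix $x$. Along a sequence $h\to0$ we have $\omega_{h}\to\omega$ uniformly on $\partial B_{r}(x)$ for a.e.\ small $r$. Let $B=B_{r}(x)$ be such a ball, and let $M>\max_{\partial B}\omega$. Let $\Phi$ be a nondecreasing Lipschitz $C^{1}$ function vanishing on $(-\infty,0]$. For small $h$ the function $\Phi(\omega_{h}-M)1_{B}$ is admissible in \eqref{E}, and by \eqref{mono} it makes the right side nonpositive. Letting $h\to0$ and then $\Phi(t)\to t^{+}$, we obtain
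\[
c\int_{B}|D(\omega-M)^{+}|^{2}\le\int_{B}|f|(\omega-M)^{+}.
\]
As this holds for all such $M$, Stampacchia's iteration gives $\omega\le\max_{\partial B}\omega+Cr\|f\|_{L^{2}}$ a.e.\ in $B$. The test functions $-\Phi(M-\omega_{h})1_{B}$, with $M<\min_{\partial B}\omega$, give the corresponding lower bound.

We conclude as in Lebesgue's theorem on monotone functions. By the Courant-Lebesgue lemma we can choose $r\in(t,\sqrt{t})$ with $\operatorname{osc}_{\partial B_{r}(x)}\omega\le C|\log t|^{-1/2}$. Thus $\operatorname{osc}_{B_{t}(x)}\omega\le C|\log t|^{-1/2}$, and $\omega$ is continuous.

\medskip
PART IV:
\medskip

Let $M_{x,r}$ be the mean of $D^{2}u$ over $B_{r}(x)$. We write $o_{r}$ for quantities that tend to $0$ with $r$, locally uniformly in the other variables. Note that $\|D^{3}u\|_{L^{2}(B_{2r}(x))}=o_{r}$. It suffices to show
\begin{equation}\label{cauchy}
|M_{x,s}-M_{x,r}|\le o_{r}\qquad\text{for }0<s\le r,
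\end{equation}
since then the continuous functions $M_{\cdot,r}$ converge locally uniformly to $D^{2}u$.

Let $y\in P$, let $\nu_{y}$ be a unit outer normal to $K$ at $V(y)$, and let $\tau=\nu_{y}^{\perp}$. Lemma \ref{poin}, applied to $\nu_{y}\cdot(V(y)-V)$, gives $|M_{y,r}\nu_{y}|\le o_{r}$. By Part III, $|\operatorname{tr}M_{y,r}-\omega(y)|\le o_{r}$. Since $M_{y,r}$ is a symmetric $2\times2$ matrix,
\begin{equation}\label{rank1}
|M_{y,r}-\omega(y)\,\tau\otimes\tau|\le o_{r}.
\end{equation}
Now let $d=\dist(x,P)$. If $r\le d$ then $Lu=f$ in $B_{r}(x)$, and interior estimates bound the left side of \eqref{cauchy} by $C(\|D^{3}u\|_{L^{2}(B_{r}(x))}+r\|f\|_{L^{2}})$. If $d\le s$, let $y\in P$ be nearest to $x$. By Poincar\'e's inequality $|M_{x,t}-M_{y,2t}|\le o_{t}$ for $t=s,r$, so \eqref{cauchy} follows from \eqref{rank1}. If $s<d<r$ we compare both means with $M_{x,d}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
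For a vector field $Z$ let $Z^{\sharp}$ be the matrix with rows $(D_{2}Z_{i},-D_{1}Z_{i})$. The functional $\int_{U}\psi(\Curl\beta)$ is the support function of the closed convex set
\[
\mathcal{C}=\{Z^{\sharp}:Z\in W_{0}^{1,2}(U;\R^{2}),\ Z\in\partial\psi(0)\text{ a.e.}\}\subset L^{2}.
\]
So minimality means that $-T\in\mathcal{C}$, and $\int(S+T):\beta\le0$ for all $S\in\mathcal{C}$. The symmetric elements of $\mathcal{C}$ come from divergence free $Z$. They are the matrices $\cof D^{2}v$ with $v\in W_{0}^{2,2}(U)$ and $Dv\in K:=\{k:(k_{2},-k_{1})\in\partial\psi(0)\}$. Hence $T=-\cof D^{2}u$ for one such function $u$, and for all such $v$
\[
\int_{U}(\mathbb{C}^{-1}\cof D^{2}u-\beta_{0}):\cof D^{2}(v-u)\ge0.
\]
Thus $u$ solves \eqref{J} with $\varphi=0$ and $f=\dv\dv\cof\beta_{0}\in L^{\infty}$. If $\mathbb{C}$ is isotropic then $L$ is a multiple of $\Delta^{2}$. The claims about $T$ follow from Theorems \ref{T1} and \ref{T2}. Finally, the symmetric part of $\beta$ is in $W^{1,2}_{\rm loc}$. So the curl of its skew part is locally a measure, and up to sign this curl is the gradient of the off-diagonal entry of the skew part.
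\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

If $x_{0}\notin P$ then $\Delta^{2}u=f$ near $x_{0}$, and the result is classical. So throughout this section we assume that
\begin{enumerate}
\item $L=\Delta^{2}$, $f$ is bounded, and Assumption \ref{A} holds;
\item $x_{0}\in P$, and $\partial K$ is $C^{3}$ near $V(x_{0})$.
\end{enumerate}
Points are taken in a small neighborhood of $x_{0}$, and radii are at most a small number $r_{0}\le1$. We will shrink both finitely many times. Constants may depend on $u,f,K$, but not on the points and radii.

Let $d_{K}$ be the signed distance to $\partial K$, positive inside $K$. Put
\[
q:=d_{K}(V)\ge0,\qquad n:=Dd_{K}(V).
\]
By Theorem \ref{T1}, $q$ and the unit vector field $n$ are $C^{1}$. We can assume $|n-n(x_{0})|\le\frac1{100}$. We have $P=\{q=0\}$, $Dq=0$ on $P$, and $\mu=-n|\mu|$. Also
\begin{equation}\label{Dq}
Dq=D^{2}u\,n,\qquad D^{2}q=n_{k}D_{k}D^{2}u+D^{2}u\,D^{2}d_{K}(V)\,D^{2}u.
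\end{equation}
Hence for every unit vector $e$
\begin{equation}\label{freeze}
|D^{2}q-D_{e}D^{2}u|\le C(1+|n-e|\,|D^{3}u|).
\end{equation}
We measure $q$ by
\[
E(x,r):=r+\|D^{2}q\|_{L^{2}(B_{r}(x))},\qquad H(x,r):=E(x,r)/r.
\]

\subsection{Regularity of the distance to the constraint}

\begin{lem}\label{basic}
Suppose $0\in P$ and $0<\e\le r$. Let $0\le\xi\in C_{c}^{2}(B_{r})$ satisfy $|D^{j}\xi|\le C(\e+|x|)^{-1-j}$ for $j\le2$. Then
\[
\int\Delta q\,\Delta(\xi q)\le C\sum_{k\ge0,\ 2^{-k}r\ge\e}E(0,2^{-k}r).
\]
\end{lem}

\begin{proof}
For $h>0$ consider the $C^{1}$ function
\[
g_{h}(x)=h^{-2}\big(u(x+hn(x))+u(x-hn(x))-2u(x)\big).
\]
It is an average of the functions $D^{2}u(x+thn)n\cdot n$ over $|t|\le1$. So it is bounded in $W^{1,2}$, and converges uniformly to $n\cdot Dq$, which vanishes on $P$. Its gradient is
\[
h^{-2}\big(V(x+hn)+V(x-hn)-2V\big)+h^{-1}(Dn)^{T}\big(V(x+hn)-V(x-hn)\big).
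\]
The first term has nonpositive product with $\nu$, by \eqref{normal}. The second tends uniformly to $2(Dn)^{T}Dq$, which vanishes on $P$. Let $e=n(0)$, and note that $D(qD_{e}\xi)=0$ on $P$. Testing \eqref{E} with $\xi g_{h}+qD_{e}\xi$ and letting $h\to0$, we find
\[
\int D\omega\cdot D\phi+f\phi\le0\qquad\text{for}\quad\phi=D_{e}(\xi q)+\xi(n-e)\cdot Dq.
\]
Now $\int D\omega\cdot DD_{e}(\xi q)=\int D_{e}\omega\,\Delta(\xi q)$, and by \eqref{freeze} $|D_{e}\omega-\Delta q|\le C(1+|x||D^{3}u|)$. Put $t=\e+|x|$ and $Q=|D^{2}q|+|Dq|/t+q/t^{2}$. Then
\[
t|\Delta(\xi q)|+|D(\xi(n-e)\cdot Dq)|+|\phi|\le CQ.
\]
Therefore
\[
\int\Delta q\,\Delta(\xi q)\le C\int_{B_{r}}(t^{-1}+|D^{3}u|)\,Q.
\]
Split $B_{r}$ into the annuli $B_{s}\setminus B_{s/2}$, $s=2^{-k}r$, and a last ball $B_{s}$ with $\e\le s<2\e$. On each piece the first factor has $L^{2}$ norm at most $C$, and by Lemma \ref{poin} the second has $L^{2}$ norm at most $CE(0,s)$.
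\end{proof}

\begin{prop}\label{morrey}
For $y\in P$ we have
\begin{equation}\label{cacc}
H(y,r)^{2}\le Cr^{-6}\int_{B_{2r}(y)}q^{2}+CH(y,2r).
\end{equation}
For all $x$ and $s\le r$ we have
\begin{equation}\label{decay}
E(x,s)\le C(s/r)^{1/2}E(x,r).
\end{equation}
Consequently $q\in C^{1,1/2}$, and
\begin{equation}\label{holder}
H(x,r)\le Cr^{-1/2},\qquad[Dq]_{C^{1/2}(B_{r}(x))}\le Cr^{1/2}H(x,4r).
\end{equation}
\end{prop}

\begin{proof}
Suppose $0\in P$. Lemma \ref{basic} with $\xi=r^{-1}\chi^{4}(x/r)$, together with \eqref{cacc0}, gives \eqref{cacc}.

Next let $\e\le r/2$, and take $\xi=\chi^{2}(2x/r)\,\e^{-1}\eta(x/\e)$. Apply Proposition \ref{weight}, rescaled by $\e$, to $\chi(2x/r)q$. The terms containing derivatives of $\chi$ are supported in $B_{r}\setminus B_{r/2}$, and by Lemma \ref{poin} they are at most $Cr^{-1}E(0,r)^{2}$. So
\[
\e^{-1}E(0,\e)^{2}\le Cr^{-1}E(0,r)^{2}+C\sum_{k\ge0,\ 2^{-k}r\ge\e}E(0,2^{-k}r).
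\]
This also holds trivially for $r/2\le\e\le r$. Hence $M=\sup_{s\le\e\le r}\e^{-1/2}E(0,\e)$ satisfies $M^{2}\le Cr^{-1}E(0,r)^{2}+Cr^{1/2}M$. Since $E(0,r)\ge r$, we get \eqref{decay} for $x\in P$.

If $B_{r}(x)$ does not meet $P$, then $\Delta^{2}D_{e}u=D_{e}f$ there for every unit vector $e$. The interior $W^{3,2}$ estimate and the embedding $W^{1,2}\subset L^{4}$ give
\[
\|D^{2}D_{e}u\|_{L^{2}(B_{s}(x))}\le C(s/r)^{1/2}\big(\|D^{2}D_{e}u\|_{L^{2}(B_{r}(x))}+r^{2}\big).
\]
With $e=n(x)$ and \eqref{freeze} this yields \eqref{decay}.

In general let $y\in P$ be nearest to $x$, and let $t=\max\{s,|x-y|\}$. By the previous case we can assume $t\le r/8$. Then
\[
E(x,s)\le C(s/t)^{1/2}E(x,t)\le C(s/t)^{1/2}E(y,2t)\le C(s/r)^{1/2}E(y,r/2),
\]
which gives \eqref{decay}. The bounds \eqref{holder} follow from \eqref{decay} and Morrey's Dirichlet growth theorem.
\end{proof}

\begin{lem}\label{sixth}
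We have $u\in C^{2,1/6}$ near $x_{0}$.
\end{lem}

\begin{proof}
Let $Q_{0}$ be a square with center $x$ and small side $\delta$, one side being parallel to $e=n(x)$. Let $\ell=\delta^{2/3}$, and let $S$ be the union of the squares $Q_{j}=Q_{0}+j\delta e$ with $0\le j\le\ell/\delta$. For some $j$ we have $\int_{Q_{j}}|D^{3}u|^{2}\le C\delta/\ell$. So the mean oscillation of $D^{2}u$ on $Q_{j}$ is at most $C\delta^{1/6}$. By \eqref{freeze} and \eqref{holder}, $\|D_{e}D^{2}u\|_{L^{2}(S)}\le C\ell^{1/2}$. Hence
\[
\delta^{-2}\int_{Q_{0}}|D^{2}u(\cdot+j\delta e)-D^{2}u|\le\delta^{-1}\int_{S}|D_{e}D^{2}u|\le C\ell\delta^{-1/2}=C\delta^{1/6}.
\]
So the mean oscillation on $Q_{0}$ is at most $C\delta^{1/6}$, and Campanato's theorem applies.
\end{proof}

\subsection{The conjugate function}

Let $0\le\zeta\le1$ be a cutoff supported in our neighborhood, and equal to $1$ near $x_{0}$. Constants may now depend on $\zeta$. Let $m=\zeta|\mu|$, and define real functions $w,p$ on $\R^{2}$ by
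\[
w+ip=\frac1{2\pi z}*\big(\zeta(\mu_{1}+i\mu_{2})\big).
\]
Then $w+ip$ is holomorphic off the support of $m$, and $(D_{2}p,-D_{1}p)=Dw-\zeta\mu$. Equivalently, for every vector $e$,
\begin{equation}\label{CRm}
D_{e^{\perp}}p=D_{e}w+(n\cdot e)\,m.
\end{equation}
Let $w_{0}:=w-\zeta\omega$. By \eqref{EL},
\[
\Delta w_{0}=D\zeta\cdot\mu-\zeta f-2D\zeta\cdot D\omega-\omega\Delta\zeta.
\]
By \eqref{mu} with $s=1$, this measure has mass at most $Cr^{1/2}$ on balls of radius $r$. Hence $w_{0}\in C^{1/2}(\R^{2})$. Also, $w_{0}$ is $C^{1}$ in the interior of $\{\zeta=1\}$. By Lemma \ref{sixth}, $w$ is bounded and has on $\R^{2}$ a modulus of continuity of the form
\begin{equation}\label{sigma}
\sigma(r)=ar^{1/6}+br^{1/2},\qquad a\ge0,\ b\ge1.
\end{equation}

\begin{lem}\label{conj}
Let $\sigma$ be any modulus of $w$ of the form \eqref{sigma}. Let $e$ be a value of $n$, and put $p_{r}^{\pm}(x)=p^{r}(x\pm2re^{\perp})$. If $\delta\le r$, then at every point the three functions $p^{\delta},p_{\delta}^{+},p_{\delta}^{-}$ lie between
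\[
p_{r}^{-}-C\sigma(r)\qquad\text{and}\qquad p_{r}^{+}+C\sigma(r),
\]
where $C$ does not depend on $a,b$. Moreover $p$ is bounded, and $m(B_{r}(x))\le Cr$.
\end{lem}

\begin{proof}
Let $\vartheta$ be the mollifier, and consider
\[
I(t,s)=\int p(x+te^{\perp}+sy)\,\vartheta(y)\,dy.
\]
Move $(t,s)$ along the polygon with successive vertices $(-2r,r)$, $(-2\delta,\delta)$, $(2\delta,\delta)$, $(2r,r)$. On the three sides the argument of $p$ has velocity $2e^{\perp}-y$, $e^{\perp}$, and $2e^{\perp}+y$. Each of these is $\tilde{e}^{\perp}$ for a vector $\tilde{e}$ with $n\cdot\tilde{e}\ge0$. So by \eqref{CRm} the measure $m$ makes a nonnegative contribution to the derivative of $I$. After an integration by parts in $y$, the contribution of $w$ is at most $C\sigma(s)/s$ in absolute value. Its integral along the polygon is at most $C\sigma(r)$. Hence $I$ is nondecreasing along the polygon up to this error, which is the first claim. Taking $r=1$ shows that $p$ is bounded. Then \eqref{CRm} gives $m^{r}\le C/r$.
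\end{proof}

The next lemma is an analogue of Frehse's one-sided bound \cite{F2}. We prove it by counting preimages, as in the Rad\'o-Kneser-Choquet theorem. Put $\gamma:=\frac1{12}$.

\begin{lem}\label{lower}
In a smaller neighborhood of $x_{0}$ we have $\Delta q\ge-C$. Also there is $q_{0}\in C^{2,\gamma}$ such that $q-q_{0}$ is biharmonic off $P$.
\end{lem}

\begin{proof}
We work well inside $\{\zeta=1\}$. Since $D^{2}q=0$ a.e.\ on $P$, by \eqref{Dq} the first claim follows once we bound $n\cdot Dw$ from below off $P$. Let $y\notin P$ and $\lambda=-Dw(y)$, and suppose $\kappa:=n(y)\cdot\lambda$ is large. Put $r=c\kappa/|\lambda|\le c$. As $n$ is Lipschitz, we can fix $c<1$ so that $n\cdot\lambda\ge\kappa/2$ on $B_{2r}(y)$. Let
\[
F=Z+i\Pi:=w+ip+(\lambda_{1}-i\lambda_{2})(z-y)+\iota(z-y)^{2},
\]
where $\iota\in\{0,1\}$ is chosen so that $F$ is not constant near $y$. On a small disc $B'\subset B_r(y)$ around $y$ whose closure misses $P$, the map $F$ is holomorphic and $F'(y)=0$. So it covers a punctured neighborhood of $F(y)$ at least twice. Thus there is a continuous $\Psi\ge0$, supported in $B_{1}(F(y))$ and with $\int\Psi=1$, such that
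\[
\int_{B'}\Psi(F)\det DF\ge2.
\]

Let $Z_{h}=Z-\omega+\omega_{h}$, which is $C^{1}$, and let $F_{h,\e}=Z_{h}+i\Pi^{\e}$. The functions $w,p$ are bounded, and $|\lambda|r=c\kappa$ is large. So the linear term dominates on $\partial B_{r}(y)$, and for small $h,\e$ the map $F_{h,\e}$ has degree $1$ over the support of $\Psi$. Hence
\[
\int_{B_{r}(y)}\Psi(F_{h,\e})\det DF_{h,\e}=1,\qquad\det DF_{h,\e}=DZ_{h}\cdot(DZ^{\e}-\mu^{\e}).
\]
By \eqref{mono} we have $n\cdot DZ_{h}\ge\kappa/2-|Dw_{0}|-4\ge0$, $|\mu|$-a.e.\ in $B_{2r}(y)$. Since $DZ_{h}$ is continuous, $(DZ_{h}\cdot\mu^{\e})^{+}\to0$ in $L^{1}(B_{r}(y))$ as $\e\to0$. Also $DZ_{h}\cdot DZ^{\e}\to|DZ|^{2}$ in $L^{1}$. So the negative part of the determinant tends to $0$ in $L^{1}$ when $\e\to0$ and then $h\to0$. On $B'$ the maps converge to $F$ in $C^{1}$. We obtain $1\ge2$. Therefore $\kappa$ is bounded above.

For the second claim, test \eqref{E} with $\chi^{2}((x-y)/r)(\omega_{h}-\omega(y))$, where now $y$ and $r$ are arbitrary. By \eqref{mono} and Lemmas \ref{sixth} and \ref{conj} we get $\int_{B_{r}(y)}|D\omega|^{2}\le Cr^{1/6}$. Off $P$ we have $\Delta\omega=f$, and so
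\[
\Delta(n\cdot D\omega)=\dv X+Y,\qquad X=fn+2D_{k}\omega\,Dn_{k},\quad Y=-f\dv n-\Delta n\cdot D\omega.
\]
Since $d_{K}$ is $C^{3}$ we have $|\Delta n|\le C(1+|D\omega|)$. Hence $\int_{B_{r}(y)}|X|^{2}+|Y|\le Cr^{1/6}$ for all $y,r$. So the logarithmic potential of $\dv X+Y$, with $X,Y$ restricted to our neighborhood, is $C^{\gamma}$. By \eqref{Dq} and Lemma \ref{sixth}, $\Delta q-n\cdot D\omega$ is also $C^{\gamma}$. Thus $\Delta q-g$ is harmonic off $P$ for some $g\in C^{\gamma}$, and we take a solution of $\Delta q_{0}=g$.
\end{proof}

\subsection{Quadratic growth near a line of contact}

We now show that $H(y,\rho)$ stops growing as $\rho$ decreases, for as long as $P$ follows a line through $y$. We use the classical fact, which underlies the Almansi decomposition, that $x_{2}\Delta v-2D_{2}v$ is harmonic when $v$ is biharmonic.

\begin{prop}\label{flat}
Let $\rho\le R\le r_0$, let $|e|=1$, and suppose that
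\begin{equation}\label{line}
\dist(y+te,P)\le3\max\{\rho,\,|t|^{6/5}R^{-1/5}\}\qquad\text{for }|t|\le R.
\end{equation}
Then $H(y,\rho)\le CR^{-1/2}$.
\end{prop}

\begin{proof}
We take $y=0$ and $e=e_{1}$. Let $\e$ be a small constant, to be fixed at the end; until then $C$ is independent of $\e$. Put $\rho_{1}=\rho/\e$ and $R_{1}=\e R$. By \eqref{holder} we can assume $\rho_{1}\le R_{1}$. Let
\[
\bar{H}=\sup_{\rho_{1}\le r\le r_{0}}H(0,r),\qquad\Xi=\e^{\gamma}\bar{H}+R_{1}^{-1/2},
\]
\[
S(r)=\e^{\gamma}\rho_{1}^{1/2}(\rho_{1}+r)^{1/2}+r(r/R)^{\gamma}.
\]
Since $H(0,\rho)\le\bar{H}/\e$, it suffices to bound $\bar{H}$.

Let $|t|\le R_{1}$ and $s=\rho_{1}+|t|$. The point of $P$ nearest to $te_{1}$ lies in $B_{4s}$, and $q,Dq$ vanish there. By \eqref{holder}, $[Dq]_{C^{1/2}(B_{4s})}\le Cs^{1/2}\bar{H}$. So \eqref{line} gives
\begin{equation}\label{online}
|Dq(te_{1})|+\frac{q(te_{1})}{\max\{\rho,|t|\}}\le C\bar{H}S(|t|),\qquad\sup_{B_{\rho}}q\le C\,\Xi\,\rho\rho_{1}.
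\end{equation}

Subtract from $q_{0}$ its quadratic Taylor polynomial at $0$. Then $|Dq_{0}|\le C|x|^{1+\gamma}\le C\bar{H}S(|x|)$. By Lemma \ref{lower}, for a suitable constant $C_{0}$ the function
\[
W=x_{2}\big(\Delta(q-q_{0})+C_{0}\big)-2D_{2}(q-q_{0})
\]
is harmonic off $P$, and satisfies $W\ge-2|Dq|-2|Dq_{0}|$ in the half disc $B^{+}=B_{R_{1}}\cap\{x_{2}>0\}$. This lower bound is continuous. It is at least $-C\bar{H}S(|x|)$ on $P$ and on the flat side of $B^{+}$, and at least $-CR_{1}^{1/2}$ on the curved side. For a large constant $C_{\gamma}$ the harmonic function
\[
\Gamma=\e^{\gamma}\rho_{1}^{1/2}\operatorname{Re}(\rho_{1}-iz)^{1/2}+C_{\gamma}\e^{\gamma}x_{2}-R^{-\gamma}\operatorname{Re}(-iz)^{1+\gamma}
\]
satisfies $cS(|x|)\le\Gamma\le C\e^{\gamma}(\rho_{1}+|x|)$ in $B^{+}$. The harmonic measure of the curved side is at most $C|x|/R_{1}$. So the minimum principle in $B^{+}\setminus P$ gives $W\ge-C\,\Xi\,(\rho_{1}+|x|)$. Therefore
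\begin{equation}\label{sub}
x_{2}\Delta q-2D_{2}q\ge-C\,\Xi\,(\rho_{1}+|x|)\qquad\text{a.e.\ in }B^{+};
\end{equation}
note that the left side vanishes a.e.\ on $P$.

Let $g(r)=\int_{0}^{\pi}q(re^{i\theta})\sin\theta\,d\theta$. The integral of the left side of \eqref{sub} over $0<\theta<\pi$ equals
\[
rg''-g'-\frac{3g}{r}+\frac3r\big(q(re_{1})+q(-re_{1})\big).
\]
By \eqref{online} we get
\[
rg''-g'-3g/r\ge-C\,\Xi\,(\rho_{1}+r)\qquad\text{for }\rho<r<R_{1}.
\]
The operator on the left maps $r$ to $-4$, and $r^{2}$ to $-3r$. Also $g(\rho)\le C\,\Xi\,\rho\rho_{1}$ and $g(R_{1})\le CR_{1}^{3/2}$. So the maximum principle gives $g\le C\,\Xi\,(\rho_{1}r+r^{2})$. The lower half disc is treated in the same way. Hence
\[
r^{-5}\int_{B_{r}}|x_{2}|\,q\le C\,\Xi\qquad\text{for }\rho_{1}\le r\le R_{1}.
\]

By Rellich's theorem, for each $\kappa>0$ there is $C_{\kappa}$ such that
\[
\|v\|_{L^{2}(B_{1})}\le\kappa\|D^{2}v\|_{L^{2}(B_{1})}+C_{\kappa}\|x_{2}v\|_{L^{1}(B_{1})}.
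\]
Let $\rho_{1}\le r\le R_{1}/5$. Apply \eqref{cacc} with radius $2r$ at a point of $P\cap\overline{B}_{3\rho}$, and then apply the last inequality, rescaled to $B_{5r}$. We obtain
\[
H(0,r)\le C\kappa\bar{H}+CC_{\kappa}\Xi+C\bar{H}^{1/2}.
\]
For $r\ge R_{1}/5$ we have $H(0,r)\le CR_{1}^{-1/2}$. Now take the supremum over $r$, and choose first $\kappa$ and then $\e$ small. This gives $\bar{H}\le CR^{-1/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We choose $\zeta$ again, with compact support in a disc $\mathcal{N}$ around $x_{0}$, so small that the preceding results hold on a neighborhood of $\overline{\mathcal{N}}$. Let $w,p,m$ correspond to this $\zeta$. We will show that there is $b_{0}$ with the following property:
\begin{equation}\label{improve}
\text{if $ar^{1/6}+b_{0}r^{1/2}$ is a modulus of $w$, then so is $\tfrac{a}{2}r^{1/6}+b_{0}r^{1/2}$.}
\end{equation}
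Iterating this gives $w\in C^{1/2}$. Then $\Delta u\in C^{1/2}$ near $x_{0}$, and Schauder's estimate finishes the proof.

In Part I we follow the multiplier along a line, and find a segment near which $D^{2}q$ is controlled. In Part II we use this segment to estimate $Dw^{\delta}$. In Part III we deduce \eqref{improve}. Let $\sigma$ be a modulus of $w$ as in \eqref{sigma}, and let $N\ge1$. Below, $C$ and $C_{1}$ do not depend on $a,b,N,\delta$, and $C_N$ does not depend on $a,b,\delta$.

\medskip
PART I:
\medskip

Fix a point of $\mathcal{N}$, and choose positively oriented coordinates in which it is the origin and $n(0)=e_{1}$. Let $\rho=N\delta$ be small. Define $p_{r}^{\pm}$ using $e=e_{1}$, and put
\[
\Theta_{r}(t)=p_{r}^{+}(te_{1})-p_{r}^{-}(te_{1}),\qquad\theta=\Theta_{\rho}(0).
\]
By \eqref{CRm} we have $D_{1}p=-D_{2}w-n_{2}m$. Since $|n_{2}|\le C|x|$, $m^{r}\le C/r$ and $\sigma(r)\ge r^{1/2}$, it follows that
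\begin{equation}\label{horiz}
|D_{1}p_{r}^{\pm}(te_{1})|\le C\sigma(r)/r\qquad\text{for }|t|\le2r^{1/2},\ r\le1.
\end{equation}
Together with Lemma \ref{conj} this gives, for such $t$ and $\rho\le r\le1$,
\begin{equation}\label{persist}
\Theta_{r}(t)\ge\theta-C_{1}\sigma(r)(1+|t|/r).
\end{equation}
If $B_{3r}(te_{1})$ misses $P$, then $Dp=(Dw)^{\perp}$ there. So, after enlarging $C_{1}$,
\begin{equation}\label{touch}
\Theta_{r}(t)>C_{1}\sigma(r)\quad\text{implies}\quad\dist(te_{1},P)\le3r.
\end{equation}

We claim that if $b$ is large, there are $\ell$ and $R\le1$ with $\rho\le\ell\le(\rho R)^{1/2}$ such that for $|t|\le\ell$
\begin{equation}\label{segment}
\theta\le C\sigma(\rho)\ell/\rho,\qquad H(te_{1},\rho)\le CR^{-1/2},\qquad|n(te_{1})-e_{1}|\le C\rho.
\end{equation}
If $\theta\le5C_{1}\sigma(\rho)$ we take $\ell=R=\rho$ and use \eqref{holder}.

Otherwise define $R>\rho$ by $\theta=5C_{1}\sigma(R)$. Since $\theta\le2\|p\|_{L^{\infty}}$, we have $R\le C/b^{2}$, which is as small as we need. For $\rho\le r\le R$ let $\ell(r)=r\sigma(R)/\sigma(r)$. This is increasing in $r$, and
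\[
r^{5/6}R^{1/6}\le\ell(r)\le(rR)^{1/2}.
\]
By \eqref{persist} and \eqref{touch}, $\dist(te_{1},P)\le3r$ whenever $|t|\le2\ell(r)$. Put $\ell=\ell(\rho)$. The first bound in \eqref{segment} is then immediate. Also \eqref{line} holds at every $y=te_{1}$ with $|t|\le\ell$, so Proposition \ref{flat} gives the second bound. Finally, on this segment $|Dq|\le C\rho^{1/2}$ and $|n-e_{1}|\le C\ell\le C\rho^{1/2}$. So by \eqref{Dq}
\[
|D_{1}n|\le C|D^{2}u\,e_{1}|\le C(|Dq|+|n-e_{1}|)\le C\rho^{1/2}.
\]
Integration gives the third bound.

\medskip
PART II:
\medskip

Let $|t|\le\ell$. On $B_{\delta}(te_{1})$ we have $|n-e_{1}|\le C\rho$. So by \eqref{freeze} and \eqref{segment}, the mean of $|D_{1}(\zeta\omega)|$ over this ball is at most
\[
CH(te_{1},\delta)+C\rho/\delta\le CNR^{-1/2}.
\]
Recall that $w-\zeta\omega\in C^{1/2}$ and $R\ge\delta$. Therefore
\begin{align*}
|D_{1}w^{\delta}(0)|&\le CN\delta^{-1/2},\\
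|D_{2}w^{\delta}(te_{1})-D_{2}w^{\delta}(0)|&\le CNR^{-1/2}\ell/\delta+C\delta^{-1/2}\le CN^{3/2}\delta^{-1/2}.
\end{align*}
On the segment we also have $|D_{1}p^{\delta}+D_{2}w^{\delta}|\le C\rho\,m^{\delta}\le CN$. Integrating over $0\le t\le\ell$ we obtain
\[
\ell\,|D_{2}w^{\delta}(0)|\le|p^{\delta}(\ell e_{1})-p^{\delta}(0)|+CN^{3/2}\ell\,\delta^{-1/2}.
\]
By Lemma \ref{conj}, \eqref{horiz} and \eqref{segment},
\[
|p^{\delta}(\ell e_{1})-p^{\delta}(0)|\le\theta+C\sigma(\rho)(1+\ell/\rho)\le C\sigma(\rho)\ell/\rho.
\]
Since $\sigma(N\delta)\le N^{1/2}\sigma(\delta)$, we conclude that
\begin{equation}\label{grad}
\delta\,|Dw^{\delta}|\le\tilde\sigma(\delta):=CN^{-1/2}\sigma(\delta)+C_{N}\delta^{1/2}
\end{equation}
at our point. Outside $\mathcal{N}$ this is clear, because $w$ is harmonic off the support of $\zeta$. When $N\delta$ is not small it is also clear, because $w$ is bounded. So \eqref{grad} holds on $\R^{2}$ for all $\delta>0$.

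\medskip
PART III:
\medskip

Mollifications commute. So by \eqref{grad} both $w^{\delta}$ and $w^{\delta/2}$ are within $C\tilde\sigma(\delta)$ of $(w^{\delta})^{\delta/2}$. Summing over dyadic scales gives $|w-w^{\delta}|\le C\tilde\sigma(\delta)$. Using \eqref{grad} once more, we see that $C\tilde\sigma$ is a modulus of $w$. Now fix $N$ so large that $C\tilde\sigma(r)\le\frac12\sigma(r)+C_{N}r^{1/2}$, with a new $C_N$. Then any $b_{0}\ge2C_{N}$ that is large enough for Part I satisfies \eqref{improve}.
\end{proof}

\appendix

\section{Optimality of the Exponent}\label{SA}

In this appendix we construct a minimizer whose multiplier is concentrated on a segment. Its density vanishes like a square root at the endpoints, as does the semicircle law of \cite{MRS}.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Consider a point of $\partial K$ nearest to the origin. After a rotation and a multiplication by a constant we can assume
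\[
\overline{B}_{1}\subset K\subset\{k:k_{1}\ge-1\}.
\]
It suffices to construct a compactly supported example in $\R^{2}$, since the scaling $tu((x-x_{0})/t)$ moves it into $U$. In polar coordinates with $|\theta|\le\pi$, let
\[
u_{0}=\tfrac25(r+x_{1})^{3/2}(3r-2x_{1})=\tfrac{\sqrt2}{5}\,r^{5/2}\big(5\cos\tfrac\theta2-\cos\tfrac{5\theta}2\big).
\]
Then $u_{0}\ge0$ is $C^{2}$, and
\[
D_{1}u_{0}=(r+x_{1})^{3/2},\qquad|Du_{0}|^{2}\le Cr^{3}\cos^{4}\tfrac\theta2\le Cr^{3/2}D_{1}u_{0}.
\]
The function $u_{0}$ is biharmonic off the negative $x_{1}$-axis. Near that axis it is $|x_{2}|^{3}$ times a smooth function, which equals $|2x_{1}|^{-1/2}$ on the axis. So $\Delta^{2}u_{0}$ is the measure on the negative axis with density $6\sqrt2\,|x_{1}|^{-1/2}$. By homogeneity there is no further term at the origin.

Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(-t)=1-\vartheta(t)$, and $\vartheta=1$ for $t\ge\frac12$. Put
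\[
g(x)=\vartheta(x_{1})\,u_{0}(x_{1}-1,x_{2})-\vartheta(-x_{1})\,u_{0}(-x_{1}-1,x_{2}).
\]
All four terms of $D_{1}g$ are nonnegative, and $D_{1}g$ vanishes exactly on $I=[-1,1]\times\{0\}$. Also $|Dg|^{2}\le CD_{1}g$ on $B_{3}$. Up to a locally bounded function, $\Delta^{2}g$ is the measure on $I$ with density
\[
j(t)=6\sqrt2\,\big(\vartheta(t)(1-t)^{-1/2}-\vartheta(-t)(1+t)^{-1/2}\big).
\]
This density is odd, and positive on $(0,1)$. Hence $m(t):=\int_{t}^{1}j$ is positive on $(-1,1)$ and vanishes at $\pm1$.

Choose a smooth compactly supported $G$ on $[0,\infty)$, with $G(r)=r$ for $r\le2$ and $|G'|<1$ for $r>2$. The function $u_{1}=-G(r)\cos\theta$ equals $-x_{1}$ on $\overline{B}_{2}$, and $|Du_{1}|<1$ elsewhere. Let
\[
u=u_{1}+\e\,\chi(x/3)\,g.
\]
Near $\partial B_{2}$ we have $D_{1}g\ge c>0$. So on a disc slightly larger than $B_{2}$ we have $Du_{1}\cdot Dg\le-c|Dg|^{2}$, and outside that disc $\sup|Du_{1}|<1$. Hence $|Du|\le1$ on $\R^{2}$ for small $\e>0$. Moreover
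\[
\Delta^{2}u-f=\dv\mu,\qquad\mu=-\e\,m\,e_{1}\,\mathcal{H}^{1}|_{I},
\]
with $f$ bounded and compactly supported.

Let $v$ be admissible in \eqref{J}. Then $D_{1}v^{\delta}\ge-1$, while $D_{1}u^{\delta}\to-1$ uniformly on $I$. Therefore
\[
\langle\Delta^{2}u-f,v-u\rangle=\lim_{\delta\to0}\e\int_{I}m\,D_{1}(v-u)^{\delta}\,d\mathcal{H}^{1}\ge0.
\]
So $u$ is the minimizer. For small $|t|$ we have $D_{1}u(1+t,0)=-1+\e(2t^{+})^{3/2}$. Thus $u$ is not $C^{2,\alpha}$ near $(1,0)$ for any $\alpha>\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSi} H. Brezis and M. Sibony. \'Equivalence de deux in\'equations variationnelles et applications. \emph{Arch. Rational Mech. Anal.} 41 (1971), 254--265.

\bibitem{BS1} H. Brezis and G. Stampacchia. Sur la r\'egularit\'e de la solution d'in\'equations elliptiques. \emph{Bull. Soc. Math. France} 96 (1968), 153--180.

\bibitem{BS2} H. Brezis and G. Stampacchia. Remarks on some fourth order variational inequalities. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 4 (1977), 363--371.

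\bibitem{CF} L. A. Caffarelli and A. Friedman. The obstacle problem for the biharmonic operator. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 6 (1979), 151--184.

\bibitem{CFT} L. A. Caffarelli, A. Friedman and A. Torelli. The two-obstacle problem for the biharmonic operator. \emph{Pacific J. Math.} 103 (1982), 325--335.

\bibitem{CR} L. A. Caffarelli and N. M. Rivi\`ere. The Lipschitz character of the stress tensor, when twisting an elastic plastic bar. \emph{Arch. Rational Mech. Anal.} 69 (1979), 31--36.

\bibitem{F1} J. Frehse. Zum Differenzierbarkeitsproblem bei Variationsungleichungen h\"oherer Ordnung. \emph{Abh. Math. Sem. Univ. Hamburg} 36 (1971), 140--149.

\bibitem{F2} J. Frehse. On the regularity of the solution of the biharmonic variational inequality. \emph{Manuscripta Math.} 9 (1973), 91--103.

\bibitem{GLP} A. Garroni, G. Leoni and M. Ponsiglione. Gradient theory for plasticity via homogenization of discrete dislocations. \emph{J. Eur. Math. Soc.} 12 (2010), 1231--1266.

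\bibitem{MM} S. Mayboroda and V. Maz'ya. Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation. \emph{Invent. Math.} 175 (2009), 287--334.

\bibitem{MRS} M. G. Mora, L. Rondi and L. Scardia. The equilibrium measure for a nonlocal dislocation energy. \emph{Comm. Pure Appl. Math.} 72 (2019), 136--158.

\bibitem{RS} J. F. Rodrigues and L. Santos. Variational and quasi-variational inequalities with gradient type constraints. arXiv:1809.02059.

\bibitem{Sa} M. Safdari. Global optimal regularity for variational problems with nonsmooth non-strictly convex gradient constraints. \emph{J. Differential Equations} 279 (2021), 76--135.

\end{thebibliography}
\end{document}
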